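\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\trianglecl}{\overline{\triangle}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Pointwise dual ergodicity of the slow triangle map]{A direct proof of
  the pointwise dual ergodicity of the slow triangle map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We consider the \emph{slow triangle map} $S$ of Bonanno, Del Vigna and
    Munday, a two-dimensional analogue of the Farey map. We give a short,
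    self-contained proof of their theorem that $S$ is pointwise dual ergodic
    with return sequence $a_n(S)\asymp n/\log^2 n$. The proof works directly
    with the transfer operator: it uses no induced map and no mixing
    property, and it does not assume that $S$ is ergodic. It also gives the
    exact asymptotics $a_n(S)\sim 2n/\log^2 n$. As a consequence, the weak
    law of large numbers for $S$ and the Khinchin weak law for triangle
    sequences, which those authors obtained under a regular variation
    hypothesis, hold unconditionally.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Several metric properties of regular continued fractions are best understood
through infinite ergodic theory \cite{aaronson}. Khinchin's weak law for the
sum of the partial quotients, for example, reflects the fact that the Farey
map preserves an infinite measure and is pointwise dual ergodic, with a return
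sequence proportional to $n/\log n$.

A two-dimensional counterpart of the Gauss map is the \emph{triangle map} $T$
of Garrity \cite{garr}. Its ergodicity was established by Messaoudi, Nogueira
and Schweiger \cite{MNS}, and in all dimensions by Garrity and Lehmann Duke
\cite{GLD} (see also \cite{siukaev}). The corresponding counterpart of the
Farey map is the \emph{slow triangle map} $S$ of Bonanno, Del Vigna and Munday
\cite{BDM}, which has a whole segment of indifferent fixed points. Their main
ergodic result \cite[Theorem~3.1]{BDM} states that $S$ is pointwise dual
ergodic with $a_n(S)\asymp n/\log^2 n$. Their proof starts from the ergodicity
theorem of \cite{MNS} and induces $S$ on a subtriangle $A$. The induced map is
shown to be $\psi$-mixing by checking nine conditions of a theorem on fibred
systems, which requires a uniform contraction estimate for its inverse
branches. The order of $a_n(S)$ is then derived from the wandering rate of
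$A$, which is bounded from below by means of a tree of integer vectors. The
regular variation of $a_n(S)$ is left open, and the weak laws of \cite{BDM}
are conditional on it.

In this paper we prove the theorem by a shorter route, which also shows that
$a_n(S)\sim 2n/\log^2 n$. We know of no earlier proof of this asymptotic
formula. The starting point is that the transfer operator of $S$ is an average
over two points, with explicit weights. Two elementary inequalities bound its
ergodic sums on a compact set: one bounds their supremum from below, and the
other bounds their infimum from above. For the ergodic sums of a monomial, a
compactness argument shows that supremum and infimum are asymptotically equal,
and the two bounds then match. Approximation by polynomials gives the result
for all summable functions. Apart from basic measure theory, we use only the
theorems of Arzel\`a--Ascoli and Weierstrass, the Perron--Frobenius theorem
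for one $3\times 3$ matrix, and Hopf's maximal lemma, whose short proof we
recall.

The closest precedent for this approach is Thaler's theorem \cite{thaler} on
the locally uniform convergence of transfer operator sums for interval maps
with indifferent fixed points, extended in \cite{zwei,MT}. The idea of proving
that the normalised sums are precompact and then identifying their limit
points comes from this line of work. Three other devices we use are classical:
the decomposition of orbits by their last visit to a set (see
\cite[Section~3.8]{aaronson}), the control of distortion by non-negative
matrices (see \cite{schw}), and the convexity argument for harmonic functions
of a recurrent Markov chain. The estimate specific to $S$, which is
responsible for the exact constant, is Lemma~\ref{lem:upper}.

We proceed as follows. Section~\ref{sec:setting} contains the definitions and
the few formulae we need. In Section~\ref{sec:pde} we state the main result
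(Theorem~\ref{thm:pde}), deduce the two weak laws from it, and then give its
proof. Appendix~\ref{sec:tree} is independent of the rest, and records a
direct argument for the completeness of the tree of rational pairs of
\cite{BDM}.

\section{The setting}
\label{sec:setting}

Let $\triangle\coloneqq\{(x,y)\in\R^2 \,:\, 0<y\le x\le 1\}$, and split its
closure into $\Gamma_0\coloneqq\{(x,y)\in\trianglecl \,:\, x+y>1\}$ and
$\Gamma_1\coloneqq\trianglecl\setminus\Gamma_0$. The slow triangle map
$S:\trianglecl\to\trianglecl$ is
\[
    S(x,y)\coloneqq
    \begin{cases}
        \left(\frac yx,\,\frac{1-x}{x}\right) & \text{if }(x,y)\in\Gamma_0,\\[0.2cm]
        \left(\frac{x}{1-y},\,\frac{y}{1-y}\right) & \text{if }(x,y)\in\Gamma_1.
    \end{cases}
\]
Its two branches are inverted by
\[
    \phi_0(x,y)\coloneqq\left(\frac{1}{1+y},\,\frac{x}{1+y}\right)
    \quad\text{and}\quad
    \phi_1(x,y)\coloneqq\left(\frac{x}{1+y},\,\frac{y}{1+y}\right).
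\]
Both maps send $\triangle$ into itself, and $\phi_i(\triangle)=\Gamma_i$ up to
a null set. If the vector $(a,b,c)^t$ represents the point
$\left(\frac ba,\frac ca\right)$, then $\phi_0$ and $\phi_1$ are represented
by
\[
    M_0\coloneqq\begin{pmatrix}1&0&1\\1&0&0\\0&1&0\end{pmatrix}
    \quad\text{and}\quad
    M_1\coloneqq\begin{pmatrix}1&0&1\\0&1&0\\0&0&1\end{pmatrix}.
\]
All sets and functions below are Borel. Functions are real-valued and defined
on $\triangle$, and are extended by zero to the segment $\{y=0\}$ when
necessary.

\subsection{The transfer operator}

Let $m$ be the Lebesgue measure, and let $\mu$ be the measure with density
$h(x,y)\coloneqq\frac1{xy}$. For a function $f$ and for \emph{every}
$(x,y)\in\triangle$ we set
\begin{equation}\label{eq:U}
    (Uf)(x,y)\coloneqq\frac{y}{1+y}\,f(\phi_0(x,y))+\frac{1}{1+y}\,f(\phi_1(x,y)),
    \qquad U_nf\coloneqq\sum_{k=0}^{n-1}U^kf.
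\end{equation}
Both $\phi_0$ and $\phi_1$ have Jacobian determinant $(1+y)^{-3}$, so the two
weights in \eqref{eq:U} are $|J\phi_i|\,(h\circ\phi_i)/h$. A change of
variables then gives
\begin{equation}\label{eq:dual}
    \int f\cdot(g\circ S)\,d\mu=\int Uf\cdot g\,d\mu
    \qquad\text{for all }f,g\ge0,
\end{equation}
that is, $U$ is the transfer operator of $S$ with respect to $\mu$. Taking
$g=1$ we see that $U$ preserves integrals. Taking $f=1$ and using $U1=1$ we
see that $\mu$ is $S$-invariant.

We exhaust $\triangle$ by the compact triangles
$K_R\coloneqq\{(x,y)\in\triangle \,:\, y\ge 1/R\}$, for integers $R\ge1$. They
satisfy
\begin{equation}\label{eq:K}
    \mu(K_R)=\int_{1/R}^1\frac{\log(1/y)}{y}\,dy=\frac12\log^2R
    \qquad\text{and}\qquad
    S^{-1}K_R\subseteq K_{R+1}.
\end{equation}
The inclusion holds because the second coordinate of $\phi_i(x,y)$ is at least
$\frac{y}{1+y}$ for $i=0,1$.

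\subsection{The digits of the triangle map}

The triangle map $T$ is the jump transformation of $S$ on $\Gamma_0$. Its
digits $\alpha_1,\alpha_2,\ldots$, which form the \emph{triangle sequence} of
a point, can be read off the $S$-orbit: this spends $\alpha_1\ge0$ steps in
$\Gamma_1$, one step in $\Gamma_0$, then $\alpha_2\ge0$ steps in $\Gamma_1$,
one step in $\Gamma_0$, and so on. The sequence is infinite unless the orbit
reaches $\{y=0\}$, which happens only on a null set. Thus, almost everywhere,
\begin{equation}\label{eq:digits}
    n+\sum_{k=1}^n\alpha_k\le N
    \quad\Longleftrightarrow\quad
    \sum_{k=0}^{N-1}\ind_{\Gamma_0}\circ S^k\ge n.
\end{equation}
We also note that the substitution $v=\frac{1-x}{x}$ gives
\[
    \mu(\Gamma_0)=\int_{1/2}^1\frac1x\log\frac{x}{1-x}\,dx
    =\int_0^1\frac{\log(1/v)}{1+v}\,dv=\frac{\pi^2}{12}.
\]

\section{Pointwise dual ergodicity and the weak laws}
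\label{sec:pde}

Our main result is the following sharp form of \cite[Theorem~3.1]{BDM}.

\begin{theorem}\label{thm:pde}
    The system $(\trianglecl,\mu,S)$ is conservative, ergodic and pointwise
    dual ergodic, with return sequence $a_n\coloneqq\frac{2n}{\log^2n}$. That
    is, for all $f\in L^1(\mu)$ we have\footnote{As usual, pointwise dual
      ergodicity refers to the transfer operator with respect to the
      invariant measure. For the operator $\mathcal Pg=h\,U(g/h)$ with
      respect to $m$, which is the one written out in \cite{BDM}, the
      statement reads $a_n^{-1}\sum_{k<n}\mathcal P^kg\to h\int g\,dm$ almost
      everywhere for all $g\in L^1(m)$.}
    \begin{equation}\label{eq:pde}
        \lim_{n\to\infty}\frac{1}{a_n}\sum_{k=0}^{n-1}U^kf=\int f\,d\mu
        \qquad\mu\text{-almost everywhere.}
    \end{equation}
    If $f/(xy)$ is a polynomial, the convergence is uniform on compact
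    subsets of $\triangle$.
\end{theorem}

Since $(a_n)$ is regularly varying of index $1$, the additional hypothesis of
\cite[Theorem~3.2 and Corollary~3.3]{BDM} is satisfied. We obtain the
following statement, by the same deduction as in \cite{BDM}.

\begin{corollary}[Weak law of large numbers and Khinchin weak law]
    \label{cor:weak}
    Let $\Prob\ll m$ be a probability measure on $\trianglecl$ and let
    $f\in L^1(\mu)$. Then, as $n\to\infty$,
    \[
        \frac{\log^2n}{2n}\sum_{k=0}^{n-1}f\circ S^k\longrightarrow\int f\,d\mu
        \qquad\text{and}\qquad
        \frac{1}{n\log^2n}\sum_{k=1}^{n}\alpha_k\longrightarrow\frac{6}{\pi^2}
    \]
    in probability with respect to $\Prob$.
\end{corollary}
\begin{proof}
    We use the Darling--Kac theorem of index $1$
    \cite[Corollary~3.7.3]{aaronson}. It states that, for a conservative,
    ergodic, pointwise dual ergodic system whose return sequence $(a_n)$ is
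    regularly varying of index $1$, the Birkhoff sums of a summable function
    divided by $a_n$ converge to its integral in probability, for every
    absolutely continuous probability measure. This gives the first limit.
    Now take $f=\ind_{\Gamma_0}$ and $N=n+\lfloor cn\log^2n\rfloor$ with
    $c>0$, so that $a_N\,\mu(\Gamma_0)\sim\frac{\pi^2}{6}cn$. The probability
    of the event \eqref{eq:digits} then tends to $1$ if $c>6/\pi^2$, and to
    $0$ if $c<6/\pi^2$. This gives the second limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pde}}

We begin with the two inequalities. The first involves the \emph{wandering
  rate} $w_n(E)\coloneqq\mu\left(\bigcup_{k=0}^{n-1}S^{-k}E\right)$ of a set
$E$. By \eqref{eq:K},
\begin{equation}\label{eq:w}
    w_n(E)\le\frac12\log^2(R+n)\qquad\text{if }E\subseteq K_R.
\end{equation}

\begin{lemma}\label{lem:lower}
    For every non-empty $E\subseteq K_R$, every $f\ge0$ and every $n\ge1$,
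    \[
        n\int_Ef\,d\mu\le w_n(E)\,\sup_EU_nf.
    \]
\end{lemma}
\begin{proof}
    Replacing $f$ with $f\ind_E$, we may assume that $f$ vanishes outside
    $E$. For $0\le j<n$ let
    $E_j\coloneqq\{p\in E \,:\, S^ip\notin E\text{ for }0<i<n-j\}$. Then
    $S^{-j}E_j$ is the set of points whose last visit to $E$ before time $n$
    takes place at time $j$. These sets partition
    $\bigcup_{k=0}^{n-1}S^{-k}E$, so that $\sum_j\mu(E_j)=w_n(E)$. By the
    invariance of $\mu$ and \eqref{eq:dual},
    \[
        n\int f\,d\mu=\sum_{k=0}^{n-1}\int f\circ S^k\,d\mu
        =\sum_{j=0}^{n-1}\sum_{k=0}^{j}\int_{S^{-j}E_j}f\circ S^k\,d\mu
        =\sum_{j=0}^{n-1}\int_{E_j}\sum_{k=0}^{j}U^{j-k}f\,d\mu,
    \]
    and the last integrand is at most $\sup_EU_nf$.
\end{proof}

The second inequality expresses the following fact. Start from any point of
$K_R$ and apply $\phi_0$ and $\phi_1$ at random, with the weights in
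\eqref{eq:U}. With high probability, the second application of $\phi_0$ occurs
within $O(R)$ steps and lands in a compact set that does not depend on $R$.

\begin{lemma}\label{lem:upper}
    For every $f\ge0$ and all integers $L\ge2$ and $R,n\ge1$,
    \[
        \left(1-\frac1L\right)^2\,\frac{\log^2R}{2}\,\inf_{K_{2L+2}}U_nf
        \le(n+3L^2R)\int f\,d\mu.
    \]
\end{lemma}
\begin{proof}
    Write $u_n\coloneqq U_nf$, and note that $u_{n+1}\ge u_n$ and
    $u_{n+1}\ge Uu_n$. Fix $(x,y)\in\triangle$ and set
    $c_k\coloneqq\frac{1}{1+ky}$. Then
    \[
        p_k\coloneqq\phi_1^k(x,y)=(c_kx,\,c_ky)
        \qquad\text{and}\qquad
        q_k\coloneqq\phi_0(p_k)=\left(\frac{c_{k+1}}{c_k},\,c_{k+1}x\right),
    \]
    and \eqref{eq:U} at the point $p_k$ becomes
    $c_k\,(Ug)(p_k)=(c_k-c_{k+1})\,g(q_k)+c_{k+1}\,g(p_{k+1})$. Using this
    for $k=0,\ldots,N-1$ in turn, with $g=u_{n+N-k-1}$, we obtain
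    \[
        u_{n+N}(x,y)\ge\sum_{k=0}^{N-1}(c_k-c_{k+1})\,u_{n+N-k-1}(q_k)
        \ge(1-c_N)\min_{0\le k<N}u_n(q_k).
    \]
    For $N=\lfloor L/y\rfloor$ we have $\frac1{L+1}\le c_N\le\frac1L$.
    Moreover $c_{k+1}/c_k\ge\frac12$ for all $k$. Hence, for this $N$ and so
    for every larger one,
    \begin{equation}\label{eq:jump}
        u_{n+N}(x,y)\ge\left(1-\frac1L\right)
        \inf\left\{u_n(x',y') \,:\, (x',y')\in\triangle,\
          x'\ge\frac12,\ y'\ge\frac{x}{L+1}\right\}.
    \end{equation}
    Let $H\coloneqq K_{(L+1)R}\cap\{x\ge\frac12\}$. We apply \eqref{eq:jump}
    first on $K_R$, where $x\ge y\ge1/R$, with $N=L^2R$, and then on $H$, with
    $N=2L^2R$. This gives
    \[
        \inf_{K_R}u_{n+3L^2R}\ge\left(1-\frac1L\right)\inf_Hu_{n+2L^2R}
        \ge\left(1-\frac1L\right)^2\inf_{K_{2L+2}}u_n.
    \]
    To conclude, multiply by $\mu(K_R)=\frac12\log^2R$ and recall that
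    $\int u_k\,d\mu=k\int f\,d\mu$ for all $k$.
\end{proof}

The next two lemmas close the gap between the supremum in
Lemma~\ref{lem:lower} and the infimum in Lemma~\ref{lem:upper}.

\begin{lemma}\label{lem:harmonic}
    If $g:\triangle\to[0,+\infty)$ is continuous and $Ug=g$, then $g$ is
    constant.
\end{lemma}
\begin{proof}
    The continuous function $\delta\coloneqq U(e^{-g})-e^{-g}$ is
    non-negative by convexity, and $U_n\delta=U^n(e^{-g})-e^{-g}\le1$. By
    Lemma~\ref{lem:lower} and \eqref{eq:w},
    $\int_{K_R}\delta\,d\mu\le\frac{1}{2n}\log^2(R+n)$ for all $R$ and $n$.
    Hence $\delta$ vanishes identically. Since the exponential is strictly
    convex and both weights in \eqref{eq:U} are positive, this forces
    $g\circ\phi_0=g\circ\phi_1=g$.

    All the entries of $M_0^4$ are positive. By the Perron--Frobenius
    theorem, for every $p\in\triangle$ the sequence $\phi_0^k(p)$ converges
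    to the point $p_*\in\triangle$ represented by the positive eigenvector of
    $M_0$. Therefore $g(p)=\lim_kg(\phi_0^k(p))=g(p_*)$.
\end{proof}

\begin{lemma}\label{lem:flat}
    Let $f(x,y)=x^iy^j$ with integers $i,j\ge1$, and let
    $s_n\coloneqq(U_nf)(1,1)$. Then $U_nf/s_n\to1$ uniformly on compact
    subsets of $\triangle$.
\end{lemma}
\begin{proof}
    To any function $f$ associate
    $F(a,b,c)\coloneqq\frac{1}{abc}f\left(\frac ba,\frac ca\right)$. By
    \eqref{eq:U}, the function associated to $Uf$ is
    $F\circ M_0+F\circ M_1$. For our monomial it follows that
    \[
        (U^kf)(x,y)=\sum_{\omega\in\{0,1\}^k}
        \frac{xy\,B_\omega^{\,i-1}C_\omega^{\,j-1}}{A_\omega^{\,i+j+1}},
        \qquad\text{where }
        (A_\omega,B_\omega,C_\omega)^t\coloneqq M_{\omega_1}\cdots M_{\omega_k}(1,x,y)^t.
    \]
    Each of $x$, $y$, $A_\omega$, $B_\omega$, $C_\omega$ is a non-zero affine
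    function of $(x,y)$ with non-negative coefficients. If $x$ and $y$ are
    multiplied by factors in $[\lambda^{-1},\lambda]$, then so is every such
    function. Hence every term of the sum, and with it $U_nf$, is multiplied
    by a factor in $[\lambda^{-\kappa},\lambda^\kappa]$, where
    $\kappa\coloneqq2(i+j)+1$. In other words, $\log U_nf$ is a Lipschitz
    function of $(\log x,\log y)$, with a constant independent of $n$.

    The functions $g_n\coloneqq U_nf/s_n$ are thus uniformly bounded and
    equicontinuous on every $K_R$. Since $\sup_{K_2}U_nf\to\infty$ by
    Lemma~\ref{lem:lower} and \eqref{eq:w}, we also have $s_n\to\infty$. As
    $0\le f\le1$,
    \[
        |Ug_n-g_n|=\frac{|U^nf-f|}{s_n}\le\frac1{s_n}\longrightarrow0.
    \]
    By the Arzel\`a--Ascoli theorem, every subsequence of $(g_n)$ has a
    further subsequence converging uniformly on compact sets. Its limit $g$
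    is continuous and non-negative, with $Ug=g$ and $g(1,1)=1$. By
    Lemma~\ref{lem:harmonic}, $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
    First let $f$ and $s_n$ be as in Lemma~\ref{lem:flat}. On any fixed
    compact set, both the supremum and the infimum of $U_nf$ are asymptotic
    to $s_n$. We apply Lemma~\ref{lem:lower} and \eqref{eq:w} with $E=K_R$
    fixed, and Lemma~\ref{lem:upper} with $L$ fixed and
    $R=\lfloor n/\log n\rfloor$. They give, respectively,
    \[
        \liminf_{n\to\infty}\frac{s_n}{a_n}\ge\int_{K_R}f\,d\mu
        \qquad\text{and}\qquad
        \limsup_{n\to\infty}\frac{s_n}{a_n}\le\left(1-\frac1L\right)^{-2}\int f\,d\mu.
    \]
    Letting $R\to\infty$ and $L\to\infty$, we find that
    $U_nf/a_n\to\int f\,d\mu$ uniformly on compact sets. By linearity the
    same holds for $f=f_0\,q$, where $f_0(x,y)\coloneqq xy$ and $q$ is any
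    polynomial.

    To pass to $L^1(\mu)$ we use Hopf's maximal lemma, which states that
    every $g\in L^1(\mu)$ has a non-negative integral over the set
    $\{\sup_nU_ng>0\}$.\footnote{Here is Garsia's proof \cite{garsia}. Let
      $G\coloneqq\max(0,U_1g,\ldots,U_Ng)$. For $1\le k\le N$ we have
      $U_kg=g+U(U_{k-1}g)\le g+UG$, so $g\ge G-UG$ on $\{G>0\}$. Hence
      $\int_{\{G>0\}}g\,d\mu\ge\int G\,d\mu-\int UG\,d\mu=0$. Now let
      $N\to\infty$.}
    Let $f\in L^1(\mu)$ and $\eps>0$. Since $f_0\,d\mu=dm$ and polynomials
    are dense in $L^1(m)$, we can write $f=f_0\,q+r$, with $q$ a polynomial
    and $\int|r|\,d\mu\le\eps^2$. Hopf's lemma for $g=|r|-\eps f_0$ shows
    that the set
    \[
        D\coloneqq\{U_n|r|>\eps\,U_nf_0\text{ for some }n\ge1\}
    \]
    satisfies $\eps\,m(D)\le\int_D|r|\,d\mu$, so that $m(D)\le\eps$. Outside
    $D$, the convergence already proved for $f_0\,q$ and $f_0$ yields
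    \[
        \limsup_{n\to\infty}\left|\frac{U_nf}{a_n}-\int f\,d\mu\right|
        \le\eps\int f_0\,d\mu+\int|r|\,d\mu\le\frac\eps2+\eps^2.
    \]
    Since $\eps$ is arbitrary, \eqref{eq:pde} follows.

    Finally, if $E$ and $E'$ have finite positive measure, then
    \eqref{eq:dual} and \eqref{eq:pde} give
    \[
        \sum_{k\ge0}\mu(E\cap S^{-k}E')=\int_{E'}\sum_{k\ge0}U^k\ind_E\,d\mu=+\infty.
    \]
    Thus no wandering set has positive measure, and an invariant set and its
    complement cannot both have positive measure. Hence $S$ is conservative
    and ergodic.
\end{proof}

\begin{remark}
    The slow variation of $w_n(A)$, for the set
    $A=\Gamma_0\cap S^{-1}\Gamma_0\subseteq K_3$, is left open in \cite{BDM}.
    In fact $w_n(E)\sim\frac12\log^2n$ for every $E\subseteq K_R$ of positive
    measure. The upper bound is \eqref{eq:w}. For the lower bound, Egorov's
    theorem provides sets $E'\subseteq E$, with measure arbitrarily close to
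    $\mu(E)$, on which $U_n\ind_E/a_n\to\mu(E)$ uniformly. Then
    Lemma~\ref{lem:lower} gives
    \[
        w_n(E)\ge w_n(E')\ge\left(\frac{\mu(E')}{\mu(E)}-o(1)\right)\frac{\log^2n}{2}.
    \]
\end{remark}

\appendix

\section{The tree of rational pairs}
\label{sec:tree}

Let $\tilde S$ agree with $S$ on $\triangle$, and set
$\tilde S(x,0)\coloneqq(x,x)$. The tree of \cite[Section~5]{BDM} consists of
the three vertices of $\trianglecl$ together with the tree of all iterated
$\tilde S$-preimages of the root $\left(\frac12,\frac12\right)$. By
\cite[Theorem~5.4]{BDM}, it lists each point of $\Q^2\cap\trianglecl$ exactly
once. This is equivalent to the following statement. It follows from a descent
on denominators, like the one behind the termination of rational triangle
sequences in \cite{garr}, with no need to count the levels of the tree.

\begin{proposition}
    If $p\in\Q^2\cap\trianglecl$ is not a vertex, then
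    $\tilde S^k(p)=\left(\frac12,\frac12\right)$ for exactly one $k\ge0$. If
    $p$ is a vertex, there is no such $k$.
\end{proposition}
\begin{proof}
    The map $\tilde S$ fixes $(0,0)$ and exchanges $(1,0)$ and $(1,1)$. From
    the formulae for its branches, the only other point sent to a vertex is
    $\left(\frac12,\frac12\right)$. It is therefore enough to show that every
    rational orbit reaches a vertex. If $\left(\frac ba,\frac ca\right)$ lies
    on neither of the sides $\{x=1\}$ and $\{y=0\}$, then its image has $b$
    or $a-c$ as a common denominator, and both are smaller than $a$. On those
    two sides we have $(1,t)\mapsto(t,0)\mapsto(t,t)$ for $0<t<1$, with no
    change of denominator. So, until a vertex is reached, the least common
    denominator never increases, and it decreases at least once in every
    three steps. This cannot continue for ever.
\end{proof}

\end{document}
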